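\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{On the Seifert matrices of a fixed knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two Seifert matrices of a knot are S-equivalent. Problem~1.6 of the K3 list asks whether two S-equivalent Seifert matrices always come from two Seifert surfaces of one knot. We answer this question negatively. We determine exactly which pairs of $2\times2$ matrices come from one knot in $S^3$. We also show that no bounded number of stabilizations removes the obstruction, so that there are counterexamples of all positive sizes.
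\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Preliminary conventions and definitions}
Knots are oriented and lie in $S^3$. Seifert surfaces are connected and oriented. We view those of a knot $K$ as properly embedded in its exterior $X$. For a cycle $a$ of a Seifert surface, $a_+$ and $a_-$ denote its two push-offs. The \emph{Seifert form} is $V(a,a')=lk(a_+,a')$.

A \emph{Seifert matrix} is an integral square matrix $V$ with $\det(V-V^T)=1$. The sign $\cong$ denotes congruence over $\ZZ$. \emph{S-equivalence} is generated by congruences and elementary enlargements \cite{Tr}. An example of an enlargement is the \emph{stabilization} $V\mapsto V\oplus U$, where $U=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Let $w=lk(K,\cdot)\colon H_1(X)\to\ZZ$, and let $\tilde X$ be the associated infinite cyclic cover. Its deck transformation $t$ moves towards the positive side of the lifts of Seifert surfaces. The \emph{Alexander module} is $\CA=H_1(\tilde X)$.

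\subsection{An overview}

Say that two Seifert matrices are \emph{compatible} if they are the matrices of two Seifert surfaces of the same knot. Compatible matrices are S-equivalent. Whether the converse holds is \cite[Problem 1.6]{K3}. We show that it fails, and we describe compatibility completely in genus one.

Our comparison of disjoint surfaces follows \cite{Le}, where Lescop proves that a number extracted from the torsion of the exterior of a genus one Seifert surface depends only on the knot. She first treats two disjoint surfaces, for which the torsion factors over the two complementary regions. She then studies the intersection of two arbitrary surfaces, using an integral weight on their complement. We take two similar steps for the Seifert form, which is not a knot invariant, and we measure how far it can move.

The closest earlier result is due to Aka, Feller, Miller, and Wieser \cite{AFMW}. Using Gauss composition, they characterize the pairs of forms carried by \emph{disjoint} genus one Seifert surfaces. Proposition~\ref{propdisj} and Lemma~\ref{lemreal} below amount to a matrix version of their characterization. By Scharlemann and Thompson \cite{ST}, two minimal genus surfaces are joined by a chain of successively disjoint ones. The issue is therefore which algebraic chains fit in a single knot. Liu and Wang \cite{LW} give a partial answer for matrices related by twisting a band. To my knowledge, the general question was open, even in genus one.

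\subsection{Compatible matrices of genus one}

A basis $(x,y)$ is \emph{symplectic} for a $2\times2$ Seifert matrix $V$ if $V(x,y)-V(y,x)=1$. In such a basis, $V$ reads
$$[n,b,c]=\begin{pmatrix}n&b+1\\ b&c\end{pmatrix}.$$
Its determinant $m=nc-b(b+1)$ is determined by the Alexander polynomial. So compatible $2\times 2$ matrices have the same determinant. We have $V^T\cong[n,-b-1,c]$. Replacing $y$ by $y+x$ adds $n$ to $b$. Therefore,
\begin{equation}\label{eqdet}
\mbox{\emph{for $n\neq0$, the class of $[n,b,c]$ is determined by $n$, $m$, and $b \bmod n$.}}
\end{equation}

\begin{definition}
Let $s\geq1$. Write $V\to_sV'$ if there are integers $\alpha,\beta,\gamma$ with
$$V\cong[\alpha,s\beta,s^2\gamma]\qquad\mbox{and}\qquad V'\cong[s^2\alpha,s\beta,\gamma].$$
In this case, $s$ divides $\det V=\det V'$.
\end{definition}

\begin{theorem}\label{thmone}
Two $2\times2$ Seifert matrices $V$ and $V'$ are compatible if and only if one of the following conditions holds.
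\begin{enumerate}
\item[(i)] We have $V\to_sV'$ for some $s\geq1$.
\item[(ii)] We have $V'\cong V^T$, and there is a primitive vector $x$ such that $V(x,x)$ is nonzero and divides $\det V$.
\end{enumerate}
\end{theorem}

The next lemma makes condition (i) easy to test.

\begin{lemma}\label{lemunique}
Given $V$ and $s$, there is at most one congruence class $V'$ such that $V\to_sV'$.
\end{lemma}
\bp Let $V$ read $[\alpha,s\beta,s^2\gamma]$ in a basis $(e,f)$. Then $V'$ is the form $V$ on the lattice $\ZZ se\oplus\ZZ\frac fs=s\ZZ^2+\ZZ\frac fs$. Let $f_1=ie+jf$ be the second vector of another such basis. Since $s$ divides $V(f_1,f)$, it divides $i$, and $j$ is prime to $s$. Now $s^2$ divides $V(f_1,f_1)$, which is congruent to $ij(2s\beta+1)$ modulo $s^2$. So $s^2$ divides $i$, and $f_1$ defines the same lattice as $f$.
\eop

\begin{corollary}\label{corex}
The Seifert matrices
$$V=\begin{pmatrix}1&1\\0&26\end{pmatrix}\qquad\mbox{and}\qquad V'=\begin{pmatrix}2&1\\0&13\end{pmatrix}$$
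are S-equivalent, and no knot has both of them as Seifert matrices.
\end{corollary}
\bp We have $V'\cong[2,2,16]\to_2[8,2,4]\to_2[32,2,1]\cong V$. Consecutive matrices in this chain are compatible, hence S-equivalent.

We have $V\cong[1,b,26+b(b+1)]$ for all $b$. Take $b=2$ and $b=-26$ to get
$$V\to_1V,\quad V\to_2[4,2,8],\quad V\to_{13}[169,-26,4],\quad V\to_{26}[676,-26,1].$$
By Lemma~\ref{lemunique}, these are all the moves from $V$. The quadratic forms of the four targets reduce to $x^2+xy+26y^2$ or to $4x^2\pm3xy+7y^2$. Their minima on nonzero vectors are $1$ or $4$. The minimum for $V^T$ is $1$, and the minimum for $V'$ is $2$. Apply Theorem~\ref{thmone}.
\eop

\subsection{Incompatible matrices of all sizes}

One could hope for a positive answer when the surfaces are allowed a few more handles. The following theorem rules this out. In particular, it gives S-equivalent incompatible matrices of sizes $2g$ and $2g'$ for all $g,g'\geq1$.

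\begin{theorem}\label{thmall}
For every $h\geq1$, there are S-equivalent $2\times2$ Seifert matrices $V$ and $V'$ such that $V\oplus U^{\oplus i}$ and $V'\oplus U^{\oplus j}$ are incompatible whenever $0\leq i,j<h$.
\end{theorem}

\subsection{Sketch of the proofs}

Disjoint genus one surfaces give condition (i), as we show in Section~\ref{secdisj}. In Section~\ref{secint}, we see that the remaining pairs of surfaces share a non-separating curve. After surgery on this curve, both surfaces become disks. Their Seifert forms then differ only through the positions of the free factors of the new fundamental group. At most two factors matter, thanks to the following theorem, which Howie also applied to reducible surgeries.

\begin{theorem}[Howie \cite{Ho}]\label{thmHowie}
A free product of three nontrivial cyclic groups is not the normal closure of one element.
\end{theorem}

In Section~\ref{secall}, we consider a family of Alexander polynomials with a rational root. We give every Seifert surface a height at each prime that divides the leading coefficient. We prove that the heights of two surfaces of genus at most $h$ differ by a common shift, up to an error that depends only on $h$. This involves counting parallel intersection curves, as in the work of Sakuma and Shackleton on atoroidal knots \cite{SS}. Here essential tori must be allowed, and the surfaces need not have minimal genus.

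\subsection{Questions}

What is the analogue of Theorem~\ref{thmone} for nonsingular $4\times4$ matrices? Are any two compatible matrices of size at most $2h$ related by a number of enlargements and reductions that is bounded in terms of $h$?

\section{Disjoint genus one Seifert surfaces}\label{secdisj}

\subsection{From disjoint surfaces to moves}

\begin{proposition}\label{propdisj}
Let $\Sigma$ and $\Sigma'$ be disjoint genus one Seifert surfaces of $K$, with Seifert forms $V$ and $V'$ of determinant $m\neq0$. Then $V\to_sV'$ for some $s$.
\end{proposition}
\bp The surfaces cut $X$ into two regions. Let $Y$ be the one on the positive side of $\Sigma$, and let $Z$ be the other one. By Alexander duality, $H_1(Y)$ and $H_1(Z)$ are free of rank two, and the linking pairing between them is perfect. Set $\Lambda=H_1(\Sigma)$ and $\Lambda'=H_1(\Sigma')$. Since $V(a,a')=lk(a_+,a'_-)$, we have the factorization
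$$m=\pm\det\bigl(\Lambda\to H_1(Y)\bigr)\det\bigl(\Lambda\to H_1(Z)\bigr).$$
The same holds for $\Lambda'$. So we may view $\Lambda$ and $\Lambda'$ as lattices in $H_1(Y;\QQ)$.

Let $a,a'$ be rational cycles of $\Sigma$, and let $\bar a,\bar a'$ be rational cycles of $\Sigma'$ respectively homologous to them in $Y$. Then
$$V(a,a')=lk(a_+,a'_-)=lk(\bar a,a')=lk(\bar a_+,\bar a'_-)=V'(\bar a,\bar a').$$
Thus $V$ and $V'$ define the same form on $H_1(Y;\QQ)$. The middle term shows that $V(\Lambda',\Lambda)\subset\ZZ$.

The form $V-V^T$ is unimodular on both lattices, so they have the same covolume. By the elementary divisor theorem, $\Lambda$ has a symplectic basis $(e,f)$ such that $(se,f/s)$ is a basis of $\Lambda'$, for some integer $s\geq1$. Since $V(f/s,e)$ and $V(f/s,f/s)$ are integers, $V$ reads $[\alpha,s\beta,s^2\gamma]$ in $(e,f)$. It reads $[s^2\alpha,s\beta,\gamma]$ in $(se,f/s)$.
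\eop

When $m\neq0$, the first homology of a lift of a genus one Seifert surface is a lattice $\Lambda$ in the plane $\CA\otimes\QQ$. The translates $t^i\Lambda$ generate the image of $\CA$, and the matrices of $t^{\pm1}$ in a basis of $\Lambda$ have entries in $\frac1m\ZZ$. So this image lies in $\Lambda\otimes\ZZ[1/m]$. The following fact goes back to Trotter \cite{Tr}.

\begin{lemma}\label{lemform}
If $m\neq0$, all lifts of all genus one Seifert surfaces of $K$ induce the same bilinear form on $\CA\otimes\QQ$.
\end{lemma}
\bp For two disjoint surfaces, apply the previous proof to the lifts of $Y$ and $Z$. Up to isotopy, any two genus one Seifert surfaces of $K$ are joined by a chain of genus one Seifert surfaces in which consecutive ones are disjoint \cite{ST,Le}.
\eop

\subsection{Exchanging annuli}

The following construction goes back to Lyon \cite{Ly}. It is also used in \cite{HKMPS,AFMW}.

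Let $\Sigma$ be a genus one Seifert surface, and let $A$ be an annulus in its interior whose core $x$ does not separate. Let $W$ be a solid torus on the positive side of $\Sigma$ with $W\cap\Sigma=A\subset\partial W$. Assume that $x=sv$ in $H_1(W)$, where $v$ is a core of $W$ and $s\geq1$. Set $q=lk(v,x)$. Replace $A$ by the complementary annulus of $\partial W$. This \emph{exchange} produces a Seifert surface $\Sigma'$ of the same knot, which can be pushed off $\Sigma$.

\begin{lemma}\label{lemswap}
In symplectic bases that start with $x$, the matrices of $\Sigma$ and $\Sigma'$ read $[sq,b,c]$ and $[sq,b',c']$, where
\begin{equation}\label{eqswap}
b\equiv-1 \pmod s,\qquad b'\equiv0 \pmod s,\qquad b'\equiv b \pmod q.
\end{equation}
\end{lemma}
\bp Let $y\subset\Sigma$ and $y'\subset\Sigma'$ be curves dual to $x$ that agree outside $\partial W$. The push-off $x_+$ from $A$ lies in $W$. So $V(x,x)=sq$ and $b+1=V(x,y)=s\,lk(v,y)$. The torus $W$ is on the negative side of $\Sigma'$, so $b'=V'(y',x)=s\,lk(y',v)$.

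Now take a copy of $x$ in $\Sigma\setminus A$. It shows that $V'(x,x)=V(x,x)$. Its push-off $x_-$ is the same for both surfaces, and it lies outside $W$. Hence $b'-b=lk(y'-y,x_-)$. The cycle $y'-y$ is a multiple of $v$ in $H_1(W)$, so $q$ divides $b'-b$.
\eop

\begin{lemma}\label{lemreal}
Let $s\geq1$ and $q\neq0$ be coprime. Two matrices $[sq,b,c]$ and $[sq,b',c']$ with the same determinant that satisfy \eqref{eqswap} are carried by disjoint Seifert surfaces of a knot. So are two matrices $V$ and $V'$ such that $V\to_sV'$.
\end{lemma}
\bp Take an unknotted solid torus $W$, and an annulus $A\subset\partial W$ around a torus knot $x$ with $x=sv$ and $lk(v,x)=q$. Extend $A$ by two collars outside $W$, and join them by a band outside $W$ to get a genus one surface $\Sigma$. Orient $\Sigma$ so that $W$ is on its positive side. By winding the band around $W$, we can give any value to $b+1=s\,lk(v,y)$ in $s\ZZ$. By twisting the band, we can give any value to $c$. Lemma~\ref{lemswap} and \eqref{eqdet} prove the first assertion.

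The second one is clear for $s=1$. For $s\geq2$, let $V$ read $[\alpha,s\beta,s^2\gamma]$ in $(e,f)$, so that $V'$ is the same form on $\ZZ se\oplus\ZZ\frac fs$. Set $x=se+f$ and $q=s(\alpha+2\beta+\gamma)+1$. Then $V(x,x)=sq$. The pairs $(x,-e)$ and $(x,f/s)$ are symplectic bases of the two lattices. They give $b=-(s\alpha+s\beta+1)$ and $b'=s\beta+s\gamma=b+q$. So the first assertion applies.
\eop

\begin{lemma}\label{lemtransp}
If $V=[n,b,c]$ with $n\neq0$ and $n\mid\det V$, then $V$ and $V^T$ are compatible.
\end{lemma}
\bp Since $n$ divides $b(b+1)$, we can write $n=s_1s_2$ with $s_1\geq1$, $s_1\mid b$, and $s_2\mid b+1$. Consider the Seifert fibration of $S^3$ by $(s_1,s_2)$ torus knots. Let $v_1$ and $v_2$ be its two axes, of multiplicities $s_1$ and $|s_2|$. Two regular fibers have linking number $n$.

Let $T$ be a fibered neighborhood of a regular fiber, and let $A\subset\partial T$ be a fibered annulus. Extend $A$ inside $T$ by two collars and a band to a genus one surface $\Sigma_0$ whose positive side faces out of $T$ along $A$. For $j=1,2$, there is a fibered solid torus $W_j$ with core $v_j$ such that $W_j\cap T=A$. Let $\Sigma_j$ be obtained from $\Sigma_0$ by the exchange across $W_j$.

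By Lemma~\ref{lemswap}, the matrix of $\Sigma_j$ reads $[n,b_j,c_j]$, where $b_0\equiv-1 \pmod n$,
$$b_1\equiv0,\ b_2\equiv-1 \pmod{s_1},\qquad\mbox{and}\qquad b_1\equiv-1,\ b_2\equiv0 \pmod{s_2}.$$
Thus $b_1\equiv b$ and $b_2\equiv-b-1$ modulo $n$. The common determinant $nc_0-b_0(b_0+1)$ can be made equal to any multiple of $n$ by twisting the band. Make it equal to $\det V$. By \eqref{eqdet}, the surfaces $\Sigma_1$ and $\Sigma_2$ carry $V$ and $V^T$.
\eop

Lemmas~\ref{lemreal} and \ref{lemtransp} prove that the conditions of Theorem~\ref{thmone} are sufficient.

\section{Intersecting genus one Seifert surfaces}\label{secint}

We now prove that they are necessary. A singular $2\times2$ Seifert matrix is congruent to some $[0,0,c]$, and hence to $[0,0,0]$. So we assume that $V$ and $V'$ are carried by Seifert surfaces of $K$, and that their determinant $m$ is not zero. Then $K$ is nontrivial, and its genus one Seifert surfaces are incompressible.

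\subsection{Finding a common curve}

\begin{lemma}\label{lemcommon}
There are transverse Seifert surfaces $\Sigma$ and $\Sigma'$ of $K$, with matrices $V$ and $V'$, that are disjoint or share a curve that is non-separating on both.
\end{lemma}
\bp Among the transverse pairs with these matrices and with disjoint boundaries, choose one with the fewest intersection curves. The surfaces are incompressible and $X$ is irreducible. So no intersection curve bounds a disk in either surface. The first homology of a lift of either surface injects into $\CA$. Therefore, a curve separates $\Sigma$ if and only if it separates $\Sigma'$.

Assume that there are intersection curves, and that all of them separate. Then they are boundary-parallel on both surfaces. We cut off annuli, as in \cite[Section 4.2]{Le}. Let $C$ be the curve closest to $\partial\Sigma$ on $\Sigma$. Let $A\subset\Sigma$ and $A'\subset\Sigma'$ be the annuli between $C$ and the boundaries. The union of $A$, $A'$, and an annulus of $\partial X$ is a closed surface embedded in $S^3$. It cannot be a Klein bottle. So $\partial\Sigma$ and $\partial\Sigma'$ induce the same orientation on $C$. Replace $A'$ in $\Sigma'$ by a push-off of $A$. This gives a Seifert surface with matrix $V'$ and fewer intersection curves, a contradiction.
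\eop

Proposition~\ref{propdisj} settles the disjoint case. From now on, let $x$ be a common non-separating curve. The two surfaces give it the same framing $n$. In symplectic bases $(x,y)$ and $(x,y')$, we have $V=[n,b,c]$ and $V'=[n,b',c']$.

\begin{lemma}\label{lemzero}
If $n=0$, then $V\cong V'$.
\end{lemma}
\bp Choose lifts of $\Sigma$ and $\Sigma'$ that share a lift of $x$. By Lemma~\ref{lemform}, we have $y'=y+\tau x$ in $\CA\otimes\QQ$, where $\tau\in\ZZ[1/m]$, and $c'=c+\tau(2b+1)$. Since $2b+1$ is prime to $m=-b(b+1)$, the number $\tau$ is an integer. So the two lattices coincide.
\eop

\subsection{Surgery on the common curve}

\begin{proposition}\label{propsurg}
If $n\neq0$, then $|n|=n_1n_2$ for coprime positive integers $n_1$ and $n_2$ with the following property. Modulo each $n_j$, either $b\equiv b'$, or the pair $(b,b')$ is congruent to $(0,-1)$ or to $(-1,0)$.
\end{proposition}
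\bp Let $S$ be the manifold obtained from $S^3$ by surgery on $x$ with framing $n$. Let $X_n$ be the exterior of $K$ in $S$. The map $lk(\cdot,x)$ identifies $H_1(S)$ with $\ZZ/n$. Since $lk(K,x)=0$, the map $w$ is defined on $G=\pi_1(X_n)$. Let $\tilde X_n$ be the corresponding cover.

Remove from $\Sigma$ a neighborhood of $x$, and cap off the two new boundary components in the surgery torus. The result is a disk $D$ bounded by the longitude of $K$. The manifold $X_n$ cut along $D$ is $S$ minus a ball. Thus $G=H*\ZZ$, where $H\cong\pi_1(S)$ and $w$ is the projection to $\ZZ$. Together with a lift $\tilde D$, this gives an isomorphism
$$\theta\colon H_1(\tilde X_n)\longrightarrow(\ZZ/n)[t^{\pm1}]$$
that maps the homology of the region between $\tilde D$ and $t\tilde D$ to the constants. The surface $\Sigma'$ similarly gives $G=H'*\ZZ$ and an isomorphism $\theta'$.

Write $H=G_1*\dots*G_k$ with freely indecomposable factors. No factor is infinite cyclic, since $H_1(H)$ is finite. We have $H_1(G_j)=\ZZ/n_j$, where the $n_j$ are pairwise coprime with product $|n|$. The group $H$ is the normal closure of a meridian of $x$, and it maps onto $\ZZ/n_1*\dots*\ZZ/n_k$. By Theorem~\ref{thmHowie}, at most two of the $n_j$ are greater than $1$. Call them $n_1$ and $n_2$, allowing the value $1$.

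By the Kurosh theorem, each $G_j$ is conjugate in $G$ into $H'$. Conjugation by $g\in G$ acts on $H_1(\tilde X_n)$ as $t^{w(g)}$, and it acts trivially on $H_1(S)$. So there is an integer $\delta_j$ such that
$$\theta'\equiv t^{\delta_j}\theta \pmod{n_j}.$$

We evaluate both sides on a lift of the meridian $\mu$ of $x$. Draw $y$ so that it crosses $x$ once. Let $y_+$ and $y_-$ be obtained by pushing $y$ off $x$ along the two halves of $\mu$ cut by $\Sigma$. Then $\mu=y_--y_+$. The loops $y_+$ and $y_-$ can be pushed to the positive and negative sides of $D$, respectively. Their linking numbers with $x$ are $V(y,x)=b$ and $V(x,y)=b+1$. So $\theta$ maps a lift of $\mu$ to a power of $t$ times $(b+1)-bt$. The same computation applies to $\theta'$. We obtain integers $\epsilon_j$ such that
$$(b'+1)-b't\equiv t^{\epsilon_j}\bigl((b+1)-bt\bigr) \pmod{n_j}.$$
Assume $n_j>1$. Both linear polynomials take the value $1$ at $t=1$, so $|\epsilon_j|\leq1$. If $\epsilon_j=0$, then $b\equiv b'$. If $\epsilon_j=1$, then $(b,b')\equiv(0,-1)$. If $\epsilon_j=-1$, then $(b,b')\equiv(-1,0)$.
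\eop

\noindent{\sc End of the proof of Theorem~\ref{thmone}:}
By Lemma~\ref{lemzero}, we may assume $n\neq0$. Apply Proposition~\ref{propsurg}.

First assume that $(b,b')$ is congruent to $(0,-1)$ modulo one $n_j$ and to $(-1,0)$ modulo the other. Then $n$ divides $b(b+1)$, so it divides $m$. We also have $b'\equiv-b-1 \pmod n$, so $V'\cong V^T$ by \eqref{eqdet}. This is condition (ii).

Otherwise, let $s$ be the product of the $n_j$ modulo which $b\not\equiv b'$, and set $q=n/s$. The congruences \eqref{eqswap} hold for $(b,b')$ or for $(b',b)$. By Lemma~\ref{lemreal}, the matrices $V$ and $V'$ are carried by disjoint Seifert surfaces of some knot. Proposition~\ref{propdisj} gives condition (i).
\eop

\section{Seifert surfaces of arbitrary genus}\label{secall}

Fix an integer $k\geq1$. In this section, set
$$N=9^k,\qquad b=\frac{N-1}2,\qquad m=-b(b+1),\qquad r=\frac{b+1}b,\qquad V_c=[0,b,c].$$

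\begin{lemma}\label{lemSeq}
The matrices $V_c$ with $c\equiv1 \pmod 3$ are S-equivalent.
\end{lemma}
\bp We have $V_{c+N}\cong V_c$. Since $b$ is even, we have $V_{4c}\to_2V_c$. Finally, $4$ generates the group of the residues modulo $N$ that are congruent to $1$ modulo $3$.
\eop

\subsection{The scale of a Seifert surface}

Let $K$ be a knot whose Seifert matrices are S-equivalent to $V_1$. Its Alexander polynomial has the simple roots $r$ and $r^{-1}$. So there is a nonzero homomorphism $\varphi\colon\CA\to\QQ$ such that $\varphi(ta)=r\varphi(a)$, and it is unique up to a scalar. We fix it.

Let $\tilde\Sigma$ be a lift of a Seifert surface $\Sigma$ of $K$ of any genus. It cuts $\tilde X$ into a \emph{lower half} $L$, with $L\subset tL$, and an \emph{upper half} $L^+$. Since $V-V^T$ is unimodular, the push-offs $a_\pm$ generate $H_1(X\setminus\Sigma)$. By Mayer--Vietoris, $H_1(L)$ is generated by the $t^iH_1(\tilde\Sigma)$ with $i\leq0$, and $H_1(L^+)$ is generated by those with $i\geq0$. Define the \emph{scale} $\sigma>0$ of $\tilde\Sigma$ by $\varphi(H_1(\tilde\Sigma))=\sigma\ZZ$. Then
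\begin{equation}\label{eqscale}
\varphi(H_1(L))=\sigma\ZZ\bigl[\tfrac1{b+1}\bigr],\qquad \varphi(H_1(L^+))=\sigma\ZZ\bigl[\tfrac1b\bigr],\qquad \varphi(\CA)=\sigma\ZZ\bigl[\tfrac1m\bigr].
\end{equation}
The scale of $t\tilde\Sigma$ is $r\sigma$. If $\sigma'$ is the scale of a lift of another Seifert surface $\Sigma'$, then $\rho=\sigma'/\sigma$ is a unit of $\ZZ[1/m]$.

\begin{definition}
For a prime $p$ dividing $m$, let $v_p$ be the $p$-adic valuation, and define the \emph{height} $\hgt_p(\rho)=v_p(\rho)/v_p(r)$. Set
$$\gap(\Sigma,\Sigma')=\max_{p\mid m}\hgt_p(\rho)-\min_{p\mid m}\hgt_p(\rho).$$
\end{definition}

The gap does not depend on the lifts, it is invariant under isotopy, and it satisfies the triangle inequality. If $\Sigma$ and $\Sigma'$ are disjoint, we can choose lifts with $L\subset L'\subset tL$. Then \eqref{eqscale} gives $0\leq\hgt_p(\rho)\leq1$ for all $p\mid m$, so that the gap is at most $1$.

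\begin{proposition}\label{propgap}
If $\Sigma$ and $\Sigma'$ have genus at most $h$, then $\gap(\Sigma,\Sigma')\leq49h^2$.
\end{proposition}

We prove this proposition in Section~\ref{subgap}. We first show how the Seifert matrices constrain $\rho$.

\begin{lemma}\label{lemkappa}
Let $c\equiv1 \pmod 3$. If $\Sigma$ and $\Sigma'$ have matrices $V_1\oplus U^{\oplus i}$ and $V_c\oplus U^{\oplus j}$, then $c\equiv\rho^2 \pmod N$ for any choice of lifts.
\end{lemma}
\bp Let $B$ be the double branched cover of $K$, with linking form $\lambda$. We use the following classical facts \cite{Go}. We have $H_1(B)=\CA/(t+1)\CA$. For a Seifert surface with matrix $V$, this group is generated by a lift of the basis of the homology of the complement that is dual under linking. In these generators, it is presented by $V+V^T$, and $\lambda$ is given by $\varepsilon(V+V^T)^{-1}$ for a universal sign $\varepsilon$. Here $H_1(B)$ is cyclic of order $N^2$.

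The integers $m$ and $N$ are coprime, and $r\equiv-1 \pmod N$. So $\varphi/\sigma$ induces an epimorphism $\chi\colon H_1(B)\to\ZZ/N$. Choose $e$ with $\chi(e)=1$. It is a generator, well defined up to a factor congruent to $1$ modulo $N$. Hence
$$\kappa(\Sigma)=N^2\lambda(e,e)\in\ZZ/N$$
is well defined. It does not depend on the lift, since $r^2\equiv1$. Replacing $\sigma$ by $\sigma'$ multiplies $e$ by $\rho$ modulo $N$. Thus $\kappa(\Sigma')=\rho^2\kappa(\Sigma)$.

Let us compute $\kappa(\Sigma')$. Let $(x,y)$ be the basis of the block $V_c$. Identify $X\setminus\Sigma'$ with the region just above $\tilde\Sigma'$. The map $lk(\cdot,x)$ takes the values $b$ and $b+1$ on $y_+$ and $y_-$, and it vanishes on the push-offs of the other basis vectors. So it extends to a multiple of $\varphi$, and we can take $e=y_+$. The coordinates of $y_+$ are $(b,c,0,\dots,0)$, and
$$(V_c+V_c^T)^{-1}=\frac1{N^2}\begin{pmatrix}-2c&N\\ N&0\end{pmatrix}.$$
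Therefore $\kappa(\Sigma')=-2\varepsilon b^2c$. Similarly, $\kappa(\Sigma)=-2\varepsilon b^2$, which is invertible modulo $N$.
\eop

\noindent{\sc Proof of Theorem~\ref{thmall}:}
Fix $h$. Let $c\equiv1 \pmod 3$, and assume that $V_1\oplus U^{\oplus i}$ and $V_c\oplus U^{\oplus j}$ are compatible for some $i,j<h$. By Proposition~\ref{propgap}, we can choose the lifts so that $0\leq\hgt_p(\rho)\leq50h^2$ for all $p\mid m$. The number of positive units $\rho$ of $\ZZ[1/m]$ with this property is the number of divisors of $|m|^{50h^2}$. Since $|m|<N^2$, the classical divisor bound shows that this number is $O(\sqrt N)$, with a constant that depends only on $h$.

By Lemma~\ref{lemkappa}, this leaves $O(\sqrt N)$ possible residues for $c$ modulo $N$. By Lemma~\ref{lemSeq}, there are $N/3$ residues $c$ for which $V_c$ is S-equivalent to $V_1$. For $k$ large, one of them gives the theorem.
\eop

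\subsection{Bounding the gap}\label{subgap}

Compressing a Seifert surface, and discarding a closed component if there is one, gives a Seifert surface of smaller genus that can be pushed off the first. So each of our two surfaces has gap at most $h$ with an incompressible one of genus at most $h$. It is enough to prove the bound $47h^2$ when $\Sigma$ and $\Sigma'$ are incompressible.

Isotope them so that they are transverse, their boundaries are disjoint, and no intersection curve bounds a disk in either surface. The intersection curves cut the surfaces into \emph{pieces}. Let $\Omega$ be the union of the intersection curves and of the annular pieces that do not meet $\partial X$. Each surface has at most $2h$ other pieces. On each surface, the intersection curves fall into fewer than $3h$ isotopy classes. These classes correspond bijectively to the components of the intersection of the surface with $\Omega$.

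A regular neighborhood $M$ of a component of $\Omega$ is a circle bundle over a surface, whose fibers include the intersection curves. The sphere $S^3$ contains neither a Klein bottle nor a non-separating torus. So $M=P\times S^1$, where $P$ is planar. Each of $\Sigma$ and $\Sigma'$ meets $\partial M$ in fewer than $6h$ fibers. The fiber $x$ satisfies $w(x)=0$. Call the component \emph{winding} if $w$ is nonzero on $H_1(M)$, and \emph{flat} otherwise.

\begin{lemma}\label{lemwind}
For a winding component, $M$ is contained in a connected submanifold $M^+$ of $X$ with the following properties.
\begin{itemize}
\item Its boundary consists of two tori of $\partial M$, and $w$ is nonzero on both.
\item It meets no other winding component.
\item The map $\varphi$ vanishes on the first homology of its preimage in $\tilde X$.
\end{itemize}
\end{lemma}
\bp Let $T_0,\dots,T_l$ be the boundary tori of $M$, where $T_0$ faces $K$. For $j\geq1$, the torus $T_j$ bounds a component $O_j\subset X$ of the exterior of $M$ in $S^3$. The group $H_1(O_j)$ is infinite cyclic, and $H_1(T_j)$ maps onto it. As $w(x)=0$, we have $l\geq1$, and $T_1,\dots,T_l$ carry $H_1(M)$. So we may assume that $w$ is nonzero on $H_1(O_1)$.

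Then $x$ vanishes in $H_1(O_1)$. Being primitive in $H_1(T_1)$, it generates the first homology of the other side of $T_1$ in $S^3$. For $j\geq2$, that side contains $O_j$, so $x$ generates $H_1(O_j)$. In particular, $w$ vanishes on $O_j$, and $O_j$ contains no winding component.

Set $M^+=M\cup O_2\cup\dots\cup O_l$. Its boundary is $T_0\cup T_1$. The map $w$ is nonzero on $T_0$, because $H_1(T_0)$ maps onto $H_1(M^+\cup O_1)$.

The group $\pi_1(P)$ is free on boundary loops $a_1,\dots,a_l$, where $a_j\subset T_j$. The kernel of $w$ on this group is normally generated by $a_2,\dots,a_l$. So the first homology of the preimage of $M^+$ is generated by lifts of $x$ and by the homology of the lifts of $O_2,\dots,O_l$. Hence it is generated by lifts of $x$. Such a lift $\tilde x$ is homotopic to $t^{w(a_1)}\tilde x$. Since $r^{w(a_1)}\neq1$, we get $\varphi(\tilde x)=0$.
\eop

The manifolds $M^+$ are pairwise disjoint. Triangulate $X$ so that they, $\Sigma$, and $\Sigma'$ are subcomplexes.

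\begin{lemma}\label{lemsupport}
There is a component $R$ of the closure of $X\setminus\bigcup M^+$, with preimage $\tilde R$, such that $\varphi$ is represented by a cocycle $\psi$ on $\tilde X$ with the following properties. It satisfies $\psi(te)=r\psi(e)$ for every edge $e$, and it vanishes on $\partial\tilde R$ and outside $\tilde R$.
\end{lemma}
\bp Let $\QQ_r$ be the local system on $X$ whose cochains are the cochains on $\tilde X$ with this equivariance. Recall that $r$ is not a root of unity. So a torus on which $w\neq0$ is acyclic for $\QQ_r$. For a connected subcomplex $Y$ on which $w\neq0$, the universal coefficient theorem over $\QQ[t^{\pm1}]$ identifies $H^1(Y;\QQ_r)$ with the space of equivariant maps $H_1(\tilde Y)\to\QQ$. In particular, $H^1(X;\QQ_r)=\QQ\varphi$.

Cut $X$ along the tori $\partial M^+$. These tori and $\partial X$ are acyclic, so
$$H^1(X;\QQ_r)=\bigoplus_RH^1(R,\partial R;\QQ_r)=\bigoplus_RH^1(R;\QQ_r),$$
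where $R$ runs over the resulting components. Exactly one summand is nonzero. By Lemma~\ref{lemwind}, it does not come from any $M^+$.
\eop

Fix lifts of $\Sigma$ and $\Sigma'$, with lower halves $L$ and $L'$. The two lifts may be very far apart in $\tilde X$, but they are close inside $\tilde R$.

\begin{lemma}\label{lemclose}
There are integers $i_0\leq i_1\leq i_0+35h^2$ such that
$$t^{i_0}L\cap\tilde R\ \subset\ L'\cap\tilde R\ \subset\ t^{i_1}L\cap\tilde R.$$
\end{lemma}
\bp For a point $z$ of $\tilde X$ that projects outside $\Sigma\cup\Sigma'$, let $\ell(z)$ be the least $i$ with $z\in t^iL$. Define $\ell'(z)$ from $L'$ in the same way. The difference $\ell-\ell'$ descends to a locally constant function $F$ on $X\setminus(\Sigma\cup\Sigma')$, which jumps by $\pm1$ across each surface. Up to sign and a constant, it is the weight used in \cite[Section 4.2]{Le}.

Since $R$ is connected, the values of $F$ on $R$ form an interval of integers $[i_0,i_1]$. The inclusions follow, and it remains to count these values.

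As $R$ meets $\Sigma$, each value is taken on a side of a piece that meets $R$. The pieces that are not in $\Omega$ account for at most $8h$ values. Any other piece that meets $R$ is an annulus of a flat component. Its two values are among the three values of $F$ around one of its boundary curves.

Let $C_1$ and $C_2$ be curves of a flat component that are isotopic both on $\Sigma$ and on $\Sigma'$. Join them by a path in $\Sigma\cap\Omega$, and return by a path in $\Sigma'\cap\Omega$. The map $w$ vanishes on this loop. So $C_1$ and $C_2$ have lifts that lie on a common lift of $\Sigma$ and on a common lift of $\Sigma'$. Thus $F$ takes the same three values around both curves. The flat components therefore account for at most $3(3h)^2$ values. The total is at most $35h^2$.
\eop

Let $p$ be a prime dividing $b$, so that $v_p(r)<0$. For a lower half $L$ of a lift of $\Sigma$ or $\Sigma'$, let $\nu(L)$ be the minimum of $v_p(\psi(z))$ over the integral $1$-chains $z$ of $L\cap\tilde R$ whose boundary lies in $\partial\tilde R$. These valuations are bounded below, because $L$ is covered by the translates by $t^i$, $i\leq0$, of a finite complex. We have $\nu(tL)=\nu(L)+v_p(r)$.

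\begin{lemma}\label{lemnu}
If $\sigma$ is the scale of the lift that bounds $L$, then
$$v_p(\sigma)+6h\,v_p(r)\ \leq\ \nu(L)\ \leq\ v_p(\sigma).$$
\end{lemma}
\bp Take a cycle of $L$ on which $\varphi$ equals $\sigma$, and delete its edges outside $\tilde R$. This does not change the value of $\psi$, and it proves the second inequality.

Now let $z$ be a chain that realizes $\nu(L)$. Each torus of $\partial R$ meets our surface in at most $6h$ parallel circles, and $w$ is nonzero on it. So it contains a loop with $w<0$ that crosses each of these circles once. By following such a loop repeatedly, we can join any vertex of $L\cap\partial\tilde R$ to $t^{-1}L$ by a path in $t^{6h}L\cap\partial\tilde R$.

Add such paths to $z$. We get a chain $z_1$ of $t^{6h}L$ with $\psi(z_1)=\psi(z)$, whose boundary lies in $t^{-1}L\cap\partial\tilde R$. Since $t^{-1}L$ is connected, it contains a chain $z_2$ with $\partial z_2=\partial z_1$. Deleting the edges of $z_2$ outside $\tilde R$ shows that
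$$v_p(\psi(z_2))\geq\nu(t^{-1}L)>\nu(L).$$
So $z_1-z_2$ is a cycle of $t^{6h}L$ whose image under $\varphi$ has valuation $\nu(L)$. The scale of the lift that bounds $t^{6h}L$ is $r^{6h}\sigma$. Hence \eqref{eqscale} gives the first inequality.
\eop

\noindent{\sc End of the proof of Proposition~\ref{propgap}:}
Let $p$ divide $b$. Lemma~\ref{lemclose} implies
$$i_0\leq\frac{\nu(L')-\nu(L)}{v_p(r)}\leq i_1.$$
Applying Lemma~\ref{lemnu} to both surfaces, we get
$$i_0-6h\leq\hgt_p(\rho)\leq i_1+6h.$$
For a prime $p$ dividing $b+1$, we have $v_p(r)>0$. The same argument, with upper halves instead of lower halves and $t^{-1}$ instead of $t$, gives the same two bounds. So the gap between two incompressible surfaces of genus at most $h$ is at most $35h^2+12h\leq47h^2$.
\eop

\end{document}
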